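# Pacing Equilibria as Limits of Subgame Perfect Play in Sequential Auctions with Budgets

Claude

*Autonomous unpublished manuscript*

## Abstract

Pacing equilibria are the standard description of auction markets with budgets. They leave out the fact that queries are sold one at a time, so that a bidder can gain by draining a rival's budget. Existing justifications for this omission need many bidders. For a fixed number of bidders, the dynamic game has been solved for two items and for identical items.

We solve it for two value-maximizing bidders with complete information and any number of heterogeneous queries. For sequential English auctions and for sequential Dutch auctions with fine bid increments, all subgame perfect equilibria give the same allocation. This allocation is Pareto optimal and monotone in the budgets.

Our main result identifies the allocation in long stationary markets. Pacing does emerge, but with the payment rules exchanged. English auctions, the open form of the second-price auction, converge to the *first-price* pacing equilibrium, which is also the Fisher market equilibrium and the Nash bargaining solution. Dutch auctions, the open form of the first-price auction, converge to the set of *second-price* pacing equilibria.

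## 1 Introduction

Advertisers in online auctions spread a fixed budget over a long stream of queries. The usual model of this interaction is static. Each bidder scales all her values by one multiplier, and the multipliers adjust until the budgets are spent. This gives the second-price pacing equilibrium (SPPE) of Conitzer et al. (2022a) and the first-price pacing equilibrium (FPPE) of Conitzer et al. (2022b).

The underlying game is dynamic. Whatever a bidder pays today is unavailable tomorrow, so a losing bidder cares about the price, and she may bid on a query only to make it expensive. Conitzer et al. (2022a) point out that their equilibria need not withstand such deviations. The effect disappears when every bidder is small relative to the market, and in that regime pacing is an approximate equilibrium (Balseiro et al., 2015; Balseiro and Gur, 2019).

With few bidders the effect does not disappear, and we study the question this leaves open. *What is the exact equilibrium of a long sequence of auctions between budget-constrained bidders, and is it a pacing equilibrium?* We answer it for two value-maximizing bidders who know the sequence of queries and may use arbitrary strategies.

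### 1.1 Main Results

We first treat an arbitrary finite sequence of queries, sold by English or by Dutch auctions. The subgame perfect allocation is unique. When the bid increment is small, it is Pareto optimal, it is monotone in the budgets, and in the limit it depends only on the bidders' shares of the total budget. Every Pareto optimal allocation arises for some shares (Theorem 4.1).

We then let the number of queries grow in a stationary way, for instance by drawing them independently from a distribution. Under English auctions the allocation converges to the FPPE (Theorem 5.1). Under Dutch auctions it converges to the SPPE whenever the SPPE is unique. In general, its distance to the set of SPPE tends to zero on average over budget shares (Theorem 5.2).

| Auction per query | Sealed-bid counterpart | Long-run allocation |
|---|---|---|
| English | Second-price | First-price pacing equilibrium |
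| Dutch | First-price | Second-price pacing equilibrium |

*Table 1: Main results.*

The first row says that a competitive allocation is reached with only two bidders, each of whom fully exploits her effect on prices. The gap between the rows can be large. Suppose values are independent and uniform on $[0,1]$ and one bidder has 13 times the budget of the other. Then the poorer bidder's value per query tends to $1/9$ under English auctions and to $1/15$ under Dutch auctions.

Our results concern allocations, and we make no claim about the path of prices. The bid increment tends to zero before the number of queries tends to infinity. We do not treat private values, uncertainty about future queries, or three or more bidders.

### 1.2 Related Work

Sequential auctions with budgets were studied for two items by Pitchik and Schotter (1988) and by Benoît and Krishna (2001). The idea that a losing bidder pushes up the price to weaken the winner comes from this line of work. The closest result to ours is by Huang et al. (2012). They solve sequential first-price auctions for two bidders who care first about value and only then about payments, and they allow any number of *identical* items. In that case every division is Pareto optimal and the two pacing equilibria coincide, so our questions do not arise.

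A second line of work concerns bidding games, for which Lazarus et al. (1999) developed the zero-sum theory of budget thresholds. Meir et al. (2018) study general-sum games in which the winner pays *the loser*. On binary trees they show that the lowest equilibrium is efficient, monotone and reaches every efficient outcome. They ask whether this remains true when payments leave the game. Theorem 4.1 gives these three properties in that case, for additive goods and our two formats. Its inductive analysis of a ladder of prices follows their approach. Guarantees proportional to the budget, like the last part of that theorem, are familiar from Avni et al. (2018) and Babaioff et al. (2021). To our knowledge, no limit theorem like ours was known for either payment rule.

A third line of work concerns pacing itself. Besides the large-market results above, it includes mean-field models (Gummadi et al., 2012), convergence of prescribed pacing dynamics (Afiouni and Kroer, 2026), and optimizing against a learning bidder (Fikioris et al., 2026). Alimohammadi et al. (2023) reduce two-bidder equilibria with a continuum of queries to one equation for a threshold on the value ratio, and show that it can have several solutions. We use this description of the SPPE. They also show that a *static* first-price auction with unrestricted bids reproduces second-price outcomes. Theorem 5.2 is a dynamic counterpart of that result. Finally, our comparison argument in Section 5 is in the spirit of the analysis of monotone schemes by Barles and Souganidis (1991).

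## 2 Warm Up: The Format Changes the Allocation

Consider three queries, sold from left to right, with budgets $B_1=55$ and $B_2=45$ and a negligible bid increment.

| | First | Second | Third |
|---|---|---|---|
| Bidder 1 | 4 | 2 | 1 |
| Bidder 2 | 1 | 2 | 4 |

*Table 2: The value of each query for each bidder.*

When two queries remain, a bidder with more than twice her rival's budget wins both. Otherwise each bidder gets the one she likes better.

Now consider the first query. Bidder 2 does not want it at a price above $17.5$, because she would then lose both later queries. In a Dutch auction, bidder 1 can therefore wait until the clock reaches $17.5$. He keeps enough money for the second query, and the final values are $(6,4)$.

In an English auction, bidder 2 can keep raising. She knows that bidder 1 will top every bid, because he values the first query more than the other two together. Once the price passes $32.5$, she has secured both later queries. The final values are $(4,6)$.

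Informally, the Dutch auction stops at the lower of the two bidders' willingness to pay, and the English auction stops at the higher. This is the source of the exchange in Table 1. The difficulty is that willingness to pay is determined by the equilibrium of the rest of the game, whose payoffs are step functions of the budgets.

## 3 Model

A *market* consists of $T$ queries, sold in the order $T,T-1,\dots,1$. Query $t$ has value $a_t\in(0,1]$ for bidder 1 and $b_t\in(0,1]$ for bidder 2. Each bidder maximizes the total value of the queries she wins. We assume that no bidder is indifferent between two distinct allocations, and we identify an allocation with its pair of values $(w,u)$.

Budgets $B=(B_1,B_2)$ are non-negative integers. Their *total* is $M=B_1+B_2$ and their *share* is $B_1/M$. The bid increment is one unit, so a small increment corresponds to a large total. All of this is common knowledge.

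### Auctions

Even prices belong to bidder 1 and odd prices to bidder 2, which rules out ties. Let $J$ be the largest integer such that each of the prices $0,\dots,J$ is within its owner's remaining budget. Then $\min_iB_i\le J\le\min_iB_i+1$.

- **English auction.** Bidder 1 starts with a standing bid of $0$. At a standing bid $j<J$, the other bidder raises to $j+1$ or passes. After a pass, or once $J$ is reached, the standing bid wins.
- **Dutch auction.** A clock runs down from $J$. At each price $j\ge1$, its owner buys or waits. At price $0$, bidder 1 gets the query.

The winner pays the price to the seller.

**Lemma 3.1.** *Fix a format. When $t$ queries remain and the budgets are $B$, all subgame perfect equilibria give the same allocation $O_t(B)$ of these queries.*

*Proof.* The game is finite and has perfect information. By backward induction, each action at a node leads to a unique allocation. The mover has strict preferences over allocations, so all her optimal actions lead to the same one. ∎

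The allocation is unchanged if bidders use leftover money as a secondary objective.

### Long markets and pacing equilibria

Let $\mu$ be a distribution of $(a,b)$ that has a density and has support $[0,1]^2$. Write $\bar a=E[a]$ and $\bar b=E[b]$.

**Definition 3.2.** A sequence of markets indexed by $T$ is *stationary* if, for every $\tau\in(0,1]$, the empirical distribution of $\{(a_t,b_t):t\le\tau T\}$ converges weakly to $\mu$.

Independent draws from $\mu$ are stationary almost surely.

Under pacing, the bidders bid $m_1a$ and $m_2b$, and bidder 1 wins when $a>rb$, where $r=m_2/m_1$. Their values per query are
$$\alpha(r)=E[a\,\mathbf 1(a>rb)],\qquad \beta(r)=E[b\,\mathbf 1(a\le rb)].$$
The function $\alpha$ is a decreasing bijection from $(0,\infty)$ to $(0,\bar a)$. We denote its inverse by $\rho$.

Value maximizers spend their whole budgets, so we put no cap on the multipliers. Under first-price payments the bidders spend $m_1\alpha$ and $m_2\beta$. Under second-price payments they spend $m_2(\bar b-\beta)$ and $m_1(\bar a-\alpha)$. Matching these with the budgets gives the following definition.

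**Definition 3.3.** For a share $x\in(0,1)$, the allocation $(\alpha(r),\beta(r))$ is an *FPPE* if $X_F(r)=x$, and an *SPPE* if $X_S(r)=x$, where
$$X_F=\frac{\alpha}{\alpha+r\beta},\qquad X_S=\frac{r(\bar b-\beta)}{r(\bar b-\beta)+\bar a-\alpha}.$$

Both functions are continuous. They tend to $1$ as $r\to0$ and to $0$ as $r\to\infty$. For $X_S$, this follows from $\bar a-\alpha\le r\beta$ and $r(\bar b-\beta)\le\alpha$. Since $X_F$ is strictly decreasing, the FPPE is unique. It maximizes the Nash product $\alpha^x\beta^{1-x}$ and is the Fisher market equilibrium (Eisenberg and Gale, 1959).

For independent uniform values and $r\ge1$, we have $\alpha=1/(3r)$ and $\bar b-\beta=1/(6r^2)$. The two conditions read $B_1/B_2=2/(3r^2-1)$ and $B_1/B_2=1/(3r-2)$, which gives the numbers in Section 1.1.

## 4 Finite Markets

**Theorem 4.1.** *Fix a format and the last $t$ queries of a market. Let $Q_k=(w_k,u_k)$, for $k=0,\dots,N$, be their Pareto optimal allocations, with $w_0<\dots<w_N$. There are $M_0$ and thresholds $0=\xi_0<\xi_1<\dots<\xi_{N+1}=1$ with the following properties.*

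1. *If $B$ has total at least $M_0$, then $O_t(B)$ is Pareto optimal.*
2. *If $B$ and $B'$ have totals at least $M_0$, with $B_1\le B_1'$ and $B_2\ge B_2'$, then bidder 1 weakly prefers $O_t(B')$ to $O_t(B)$.*
3. *Along any sequence of budgets whose totals tend to infinity and whose shares tend to $x$, eventually $O_t(B)\in\{Q_k: x\in[\xi_k,\xi_{k+1}]\}$.*
4. *If $x\in[\xi_k,\xi_{k+1}]$, then $w_k\ge x(1+\sum_{i\le t}a_i)-1$ and $u_k\ge(1-x)(1+\sum_{i\le t}b_i)-1$.*

We write $V^t(x)=(V_1^t(x),V_2^t(x))=Q_k$ for $x\in[\xi_k,\xi_{k+1})$. This is the equilibrium allocation in the limit of small increments. At a threshold either neighboring allocation may occur, and all our results hold for both choices.

### 4.1 Proof of Theorem 4.1

We use induction on $t$. The case $t=0$ is trivial. Assume the theorem for $t$ queries, and put a query with values $(a,b)$ in front of them. Step 1 solves its auction, Step 2 proves parts 1 and 2, and Step 3 proves parts 3 and 4.

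After the auction the total is at least $M/2-1$, so for large $M$ the induction hypothesis applies to every continuation. By part 3 and compactness of $[0,1]$, the following hold for all large totals.

- **(S1)** Budget pairs that differ by at most $2$ in one coordinate give equal or consecutive allocations $Q_k$.
- **(S2)** If $B_1\le1$, the allocation is $Q_0$. If $B_2\le 1$, it is $Q_N$.

### Step 1: The price ladder

Put $W_k=Q_k+(a,0)$ and $L_l=Q_l+(0,b)$. For $0\le j\le J$, let $c_j$ be the allocation that results if the owner of $j$ wins at price $j$. It is some $W_k$ if the owner is bidder 1, and some $L_l$ otherwise. We also let $c_{-1}=O_t(B)+(0,b)$ and regard $-1$ as a price of bidder 2.

We write $\succeq_i$ for bidder $i$'s preference. By parts 1 and 2, among the prices of one bidder, she weakly prefers lower ones and her rival weakly prefers higher ones.

Call $j\ge0$ *attractive* if its owner prefers $c_j$ to $c_{j-1}$. Price $0$ is attractive. Call $j$ *stable* if it is attractive and either $j=J$ or $j+1$ is not attractive.

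**Lemma 4.2.** *Let $j$ be stable.*

- *For $i\le j$, the rival of the owner of $i$ weakly prefers $c_j$ to $c_i$.*
- *For $j\le i\le J$, the owner of $i$ weakly prefers $c_j$ to $c_i$.*

*Moreover, $O_{t+1}(B)=c_j$, where $j$ is the largest stable price in the English auction and the smallest in the Dutch auction.*

*Proof.* If $i$ and $j$ have the same owner, both claims were noted above. Suppose they do not. For $i<j$, the owner of $j$ ranks $c_j\succ c_{j-1}\succeq c_i$. For $i>j$, the owner of $i$ ranks $c_j\succ c_{j+1}\succeq c_i$.

In the English auction, let $j$ be the largest stable price. No higher price is attractive, so by downward induction the mover passes at every standing bid $i\ge j$. At a standing bid $i<j$, she chooses between $c_i$ and $c_j$, and the first claim gives $c_j$.

In the Dutch auction, let $j$ be the smallest stable price. All prices up to $j$ are attractive, so by upward induction their owners buy. At a price $i>j$, the owner chooses between $c_i$ and $c_j$, and the second claim gives $c_j$. ∎

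### Step 2: Efficiency and monotonicity

*Proof of part 1.* Suppose the outcome is $c_j=W_k$. The other case is symmetric. Every allocation is weakly dominated by some $W$ or $L$ point, and the $W$ points do not dominate each other. So if $W_k$ is dominated, it is dominated by some $L_l$.

Since $c_{j-1}\prec_1W_k\prec_1L_l$, the index of $c_{j-1}$ is below $l$. If $j<J$, then $c_{j+1}\prec_2W_k\prec_2L_l$, so the index of $c_{j+1}$ is above $l$. This contradicts (S1). If $j=J$, then $B_2\le j$, so $c_{j-1}=L_N$ by (S2). This is again a contradiction. ∎

*Proof of part 2.* Let $P=c_j$ and $P'=c'_{j'}$ be the outcomes at $B$ and $B'$. By part 1 it suffices to show either $P'\succeq_1P$ or $P\succeq_2P'$. By induction, $c_i'\succeq_1c_i$ and $c_i\succeq_2c_i'$ for every price $i$ on both ladders. This settles the case $j=j'$. Exchanging the bidders also exchanges $B$ and $B'$, so we may assume $j<j'$.

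If $j$ belongs to bidder 2, Lemma 4.2 gives $P'\succeq_1c_j'\succeq_1P$. So let $j$ belong to bidder 1. Bidder 2 can afford $j+1$ at $B'$, hence also at $B$. If $j'$ belongs to bidder 2, then
$$P\succ_2c_{j+1}\succeq_2c'_{j+1}\succeq_2P'.$$
In the remaining case, $P$ and $P'$ are both $W$ points and $j'\ge j+2$.

In the Dutch auction, $j'-1$ is attractive at $B'$. Therefore
$$P\succ_2c_{j+1}\succeq_2c'_{j+1}\succeq_2c'_{j'-1}\succ_2c'_{j'-2}.$$
By (S1), $c'_{j'-2}$ and $P'$ are equal or consecutive $W$ points, so $P\succeq_2P'$.

In the English auction, if $j+2>J$ then $P=W_0$ by (S2), and we are done. Otherwise $j+2$ is not attractive at $B$. Therefore
$$P'\succ_1c'_{j'-1}\succeq_1c'_{j+1}\succeq_1c_{j+1}\succ_1c_{j+2}.$$
By (S1), $c_{j+2}$ and $P$ are equal or consecutive $W$ points, so $P'\succeq_1P$. ∎

### Step 3: Thresholds

Suppose the share is $x$, the price is $pM$, and $d=p/(1-p)$. The new share is $x-(1-x)d$ if bidder 1 wins, and $x+xd$ if bidder 2 wins. We define the *path* of $x$ by
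$$\gamma_x(d)=\big(x-(1-x)d,\ x+xd\big),\qquad d\ge0,$$
stopped on the boundary of $[0,1]^2$. It ends on the top side if $x>1/2$.

The *cell* $(k,l)$ is $[\xi_k,\xi_{k+1}]\times[\xi_l,\xi_{l+1}]$. In this cell, bidder 1 *wants* the query if $W_k\succ_1L_l$, and bidder 2 wants it if $L_l\succ_2W_k$. Both want it when $k=l$. A bidder who does not want it in one cell does not want it in any cell with smaller $k$ or larger $l$.

Call $x$ *regular* if its path contains no point $(\xi_k,\xi_l)$. A point $(p,q)$ lies on the path of $x$ only if $x=q/(1+q-p)$, so all but finitely many $x$ are regular. The path of a regular $x$ starts in a cell $(k,k)$, and each change of cell lowers $k$ by one or raises $l$ by one.

Let the totals tend to infinity and the shares to a regular $x$. Label the price $j$ by $(k,l)$ if $\{c_{j-1},c_j\}=\{W_k,L_l\}$. By parts 2 and 3 for $t$ queries, the labels eventually run through exactly the cells of the path, each for at least two consecutive prices. A price is attractive exactly when its owner wants the query in its cell.

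The path also determines who owns the first and last price in each cell. Indeed, $k$ changes only at prices of bidder 1, $l$ changes only at prices of bidder 2, and $J$ belongs to the richer bidder. By Lemma 4.2, the outcome is therefore eventually a constant $V^{t+1}(x)$ that depends only on $x$. It is monotone in $x$ by part 2.

*Proof of part 3.* We show that every Pareto optimal allocation equals $V^{t+1}(x)$ for all regular $x$ in some open interval. By symmetry, let the allocation be $W_k$. In the English auction, let $l$ be the least index with $L_l\succ_1W_k$. In the Dutch auction, let it be the least index with $L_l\prec_2W_k$. If there is no such index, put $l=N+1$. In all cases $l>k$.

As $p$ ranges over $(\xi_k,\xi_{k+1})$, the share $x=\xi_l/(1+\xi_l-p)$ ranges over an open interval. For regular such $x$, the path leaves the cell $(k,l-1)$ through its top side. So the last price $j$ in this cell belongs to bidder 1, and $c_j=W_k$.

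In the English auction, bidder 1 wants the query in $(k,l-1)$. Nobody wants it in $(k,l)$ or later, because $W_k$ is Pareto optimal. In the Dutch auction, both want it in $(k,l-1)$ and earlier, again because $W_k$ is Pareto optimal, and bidder 2 does not want it in $(k,l)$. In both formats Lemma 4.2 selects $j$.

Thus $V^{t+1}$ is monotone and takes each Pareto optimal value on a nondegenerate interval. This defines the new thresholds. Part 3 for an arbitrary $x$ follows from part 2, by comparison with budgets that have the same totals and nearby regular shares. ∎

The next lemma is all that we need to know about the current auction from now on.

**Lemma 4.3.** *Let $x$ be regular and let $(k,l)$ be a cell on its path.*

- *(a) In both formats, $V_1^{t+1}(x)\ge\min\{w_k+a,\,w_l\}$. In particular, $V_1^{t+1}(x)\ge V_1^t(x)$.*
- *(b) In the English auction, if some bidder wants the query in $(k,l)$, then $V_1^{t+1}(x)\ge w_l$.*
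- *(c) In the Dutch auction, if some bidder does not want it in $(k,l)$, then $V_1^{t+1}(x)\ge w_k+a$.*
- *(d) In both formats, if $x>1/2$ and $(k,l)$ is the last cell, then $V_1^{t+1}(x)\ge w_k+a$.*

*The symmetric statements hold for bidder 2.*

*Proof.* Let $c_j$ be the outcome and let $i$ be a price labeled $(k,l)$. By Lemma 4.2, $c_j\succeq_1L_l$ if $i\le j$, and $c_j\succeq_1W_k$ if $i>j$. This gives (a), and the first cell gives its second sentence. For (b), choose $i$ attractive, so that $i\le j$. For (c), choose $i$ not attractive, so that $i>j$. For (d), the price $J\ge j$ belongs to bidder 1, so $c_j\succeq_1c_J=W_k$. ∎

We will also use the following observation. If $\varphi$ is continuous and $V_1^t\ge\varphi$ at all but finitely many points, then $w_k\ge\varphi$ on all of $[\xi_k,\xi_{k+1}]$.

*Proof of part 4.* Let $A=\sum_{i\le t}a_i$, $\varphi(x)=x(1+A)-1$ and $d=a/(1+A)$. We need $V_1^{t+1}(x)\ge\varphi(x)+xa$ for regular $x$. If $x-(1-x)d<0$, the right side is negative. Otherwise we have
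$$\varphi(x-(1-x)d)+a=\varphi(x+xd)=\varphi(x)+xa.$$
Apply Lemma 4.3(a) to the cell containing $\gamma_x(d)$, or Lemma 4.3(d) if the path ends earlier. The bound for bidder 2 is symmetric. ∎

## 5 Long Markets

Throughout this section we fix a stationary sequence of markets.

**Theorem 5.1.** *Under English auctions, $V^T(x)/T$ converges to the FPPE for every share $x\in(0,1)$.*

**Theorem 5.2.** *Let $S(x)$ be the set of SPPE for the share $x$. Under Dutch auctions,*
$$\int_0^1\operatorname{dist}\big(V^T(x)/T,\ S(x)\big)\,dx\longrightarrow0 .$$
*Moreover, for every $x\in(0,1)$, all limit points of $V_1^T(x)/T$ lie between the smallest and the largest value of bidder 1 in $S(x)$. If the SPPE for $x$ is unique, $V^T(x)/T$ converges to it.*

**Remark 5.3.** Convergence of values implies convergence of the assignment. For any allocation, $w+ru$ equals $\sum_t\max\{a_t,rb_t\}$ minus the sum of $|a_t-rb_t|$ over the queries assigned against the threshold $r$. If $(w,u)/T\to(\alpha(r),\beta(r))$, the latter sum is $o(T)$. Since $\mu$ has a density, all but $o(T)$ queries then go to their winner in the pacing equilibrium.

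### 5.1 Proof of Theorems 5.1 and 5.2

The proof has three steps. Step 1 bounds bidder 1's gain from one additional query. Step 2 adds these gains over many queries by means of a smooth lower barrier. In Step 3 we combine the lower bounds for the two bidders with feasibility. This gives a differential equation whose rest points are the pacing equilibria.

### Step 1: The gain from one query

We say that the Pareto set $\{(w_k,u_k)\}$ is *$(r,\delta)$-straight* on an interval $Z$ if two conditions hold:

- every open subinterval of $Z$ of length $\delta$ contains some $w_k$;
- $|(w_l-w_k)-r(u_k-u_l)|\le\delta$ whenever $w_k,w_l\in Z$.

The proof of the next lemma is in Appendix A.

**Lemma 5.4.** *Fix a compact $K\subset(0,\bar a)$ and $C,\delta,\tau>0$. For all large $T$, all $n\in[\tau T,T]$ and all $w$ with $w/n\in K$, the Pareto set of the last $n$ queries is $(\rho(w/n),\delta)$-straight on $[w-C,w+C]$. Moreover, its points with $w_k/n\in K$ satisfy $u_k/n=\beta(\rho(w_k/n))+o(1)$, uniformly.*

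For a query $(a,b)$ and a rate $r>0$, define $m$ and $D=D(x,r;a,b)$ as follows.

| Format | $m$ | $D$ |
|---|---|---|
| English | $\max\{a,rb\}$ | $xm$ |
| Dutch | $\min\{a,rb\}$ | $a-(1-x)m$ |

In both formats $D$ is non-negative, non-decreasing in $x$ and $1$-Lipschitz in $r$. It also satisfies
$$D(x,r;a,b)+r\,D(1-x,1/r;b,a)=\max\{a,rb\}.\tag{1}$$

**Lemma 5.5.** *In the setting of Lemma 4.3, suppose that the Pareto set of the last $t$ queries is $(r,\delta)$-straight on $[w-m-3\delta,\,w+m+3\delta]$. Suppose also that the path of $x$ visits a cell $(k_0,l_0)$ with*
$$w_{k_0}\ge w-(1-x)m,\qquad w_{l_0}\ge w+xm.\tag{2}$$
*Then $V_1^{t+1}(x)\ge w+D(x,r;a,b)-3\delta$.*

*Proof.* Consider first the English auction. Let $v=w+xm-3\delta$, and let $(k,l)$ be the first cell on the path with $w_l\ge v$. By Lemma 4.3(b), it suffices to show that some bidder wants the query there. This is clear if $(k,l)$ is the initial cell.

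Otherwise $w_{l-1}<v$, so straightness gives $w_l<v+\delta$. The cell comes no later than $(k_0,l_0)$, so $w_k\ge w-(1-x)m$. Hence $w_l-w_k<m-2\delta$. If $m=a$, bidder 1 wants the query. If $m=rb$, straightness gives $r(u_k-u_l)<rb$, so bidder 2 wants it.

Now consider the Dutch auction, and let $v=w-(1-x)m-2\delta$. Straightness gives $w_0<v$. If no cell on the path has $w_k<v$, then the path ends on the top side, and Lemma 4.3(d) finishes the proof.

Otherwise let $(k,l)$ be the first cell with $w_k<v$. It comes after $(k_0,l_0)$, so $w_l\ge w+xm$. Also $w_{k+1}\ge v$, so $w_k>v-\delta$. Choose $n$ with $w_n\in(w+xm-\delta,\,w+xm)$. Then $n<l$ and $w_n-w_k>m+\delta$. If $m=a$, bidder 1 does not want the query. If $m=rb$, then $r(u_k-u_l)\ge r(u_k-u_n)>rb$, so bidder 2 does not want it. Lemma 4.3(c) gives $V_1^{t+1}(x)\ge w_k+a>v-\delta+a$, as required. ∎

### Step 2: The gain from many queries

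We first check that the allocation stays away from the ends of the frontier. Every allocation of the last $n\ge\tau T$ queries satisfies
$$w+ru\le\sum_{i\le n}\max\{a_i,rb_i\}=n\big(\alpha(r)+r\beta(r)+o(1)\big).\tag{3}$$
Choose $r_x$ with $\beta(r_x)=(1-x)\bar b$. Then part 4 of Theorem 4.1 and (3) give
$$x\bar a-o(1)\le V_1^n(x)/n\le\alpha(r_x)+o(1).\tag{4}$$
Let $\bar D(x,r)=E[D(x,r;a,b)]$.

**Lemma 5.6.** *Fix a compact interval $I\subset(0,1)$ and $\varepsilon\in(0,1)$. There is $h>0$ with the following property. Let $x_0<x_1$ be in $I$, let $0<\tau<\tau'\le\min\{1,(1+h)\tau\}$, and put $s=\lfloor\tau T\rfloor$ and $t=\lfloor\tau'T\rfloor$. Then for all large $T$,*
$$V_1^t(x_1)\ge V_1^s(x_0)+(t-s)\big(\bar D(x_0,r_0)-\varepsilon\big),\qquad r_0=\rho\big(V_1^s(x_0)/s\big).$$

*Proof.* Choose a compact interval $K\subset(0,\bar a)$ whose interior contains $x\bar a$ and $\alpha(r_x)$ for all $x\in I$. Let $R\ge1$ bound $\rho$ on $K$. Then $m$ and $D$ are at most $R$ at all rates used below.

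Put $\delta=\varepsilon/7$ and $D_i=D(x_0,r_0;a_i,b_i)$. For constants $\theta\in(0,1)$ and $\lambda>0$ chosen below, and for $s\le n\le t$, define
$$z_n(x)=s\Big(1+\frac R{\theta s}\Big)^{n-s}e^{-\lambda(x-x_0)},\qquad \varphi_n(x)=V_1^s(x_0)+\sum_{i=s+1}^n(D_i-5\delta)-z_n(x).$$

We prove $V_1^n\ge\varphi_n$ by induction on $n$. For $n=s$, this follows from monotonicity when $x\ge x_0$, and from $\varphi_s(x)\le0$ when $x<x_0$. For the inductive step, fix a regular $x$ and note that
$$\varphi_{n+1}(x)=\varphi_n(x)+D_{n+1}-5\delta-\frac{R}{\theta s}z_n(x).$$

*Case 1: $z_n(x)\ge\theta s$.* Then $\varphi_{n+1}(x)\le\varphi_n(x)\le V_1^n(x)\le V_1^{n+1}(x)$, by Lemma 4.3(a).

*Case 2: $z_n(x)<\theta s$.* Then $x>x_0$. Put $w=\varphi_n(x)-\delta$. We have
$$\big|w/n-V_1^s(x_0)/s\big|\le\theta+(R+1)h+o(1).$$
So we can fix $\theta$ and $h$, depending only on $I$ and $\varepsilon$, such that for large $T$ we have $w/n\in K$ and $r=\rho(w/n)$ is within $\delta$ of $r_0$. By Lemma 5.4, the Pareto set is $(r,\delta)$-straight on $[w-R-1,w+R+1]$.

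Let $\kappa=\varphi_n'(x)=\lambda z_n(x)$. Since $\kappa\ge\lambda se^{-\lambda}$, it tends to infinity uniformly in $n$ and $x$. We use $1-e^{-y}\ge y-y^2$ for $|y|\le1$. For large $T$ and $|x'-x|\le R/\kappa$, this gives
$$\varphi_n(x')\ge\varphi_n(x)+\kappa(x'-x)-\lambda R^2/\kappa\ge w+\kappa(x'-x).$$

Let $m$ be computed from query $n+1$ at the rate $r$. By the last display and the induction hypothesis, the cell containing $\gamma_x(m/\kappa)$ satisfies (2). If the path ends earlier, it ends on the top side, because $x>x_0$ and $m/\kappa\to0$. In that case its last cell satisfies (2), because $w_N=\sum_{i\le n}a_i\ge w+m$. Lemma 5.5 now gives
$$V_1^{n+1}(x)\ge w+D(x,r;a_{n+1},b_{n+1})-3\delta\ge\varphi_n(x)+D_{n+1}-5\delta\ge\varphi_{n+1}(x).$$
This completes the induction.

Finally, the factor $(1+R/(\theta s))^{t-s}$ is bounded, and $(t-s)/s$ has a positive limit. So we can fix $\lambda$, independently of $T$, such that $z_t(x_1)\le\delta(t-s)$ for large $T$. Stationarity gives $\sum_{i=s+1}^tD_i\ge(t-s)(\bar D(x_0,r_0)-\delta)$. The convergence is uniform in $r_0$ because $D$ is Lipschitz in $r$. Evaluating $\varphi_t$ at $x_1$ proves the lemma. ∎

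### Step 3: The limit equation

Take any subsequence of markets. Pass to a further subsequence along which $V^{\lfloor\tau T\rfloor}(x)/T$ converges for all rational $\tau\in(0,1]$ and $x\in(0,1)$. The limit is monotone in $x$. For real $x\in(0,1)$, let $Y^+(\tau,x)$ and $Y^-(\tau,x)$ be its right and left limits at $x$.

Fix $x$, and let $Y(\tau)$ be either $Y^+(\tau,x)$ or $Y^-(\tau,x)$. Put $r=\rho(Y_1(\tau)/\tau)$. By (4) and Lemma 5.4, $Y(\tau)=\tau(\alpha(r),\beta(r))$.

Apply Lemma 5.6 and its analogue for bidder 2, and let the rational points $x_0,x_1$ tend to $x$ from the appropriate side. For every $\varepsilon$, and for rational $\tau'>\tau$ with $\tau'/\tau$ close enough to $1$, we get
$$\frac{Y_1(\tau')-Y_1(\tau)}{\tau'-\tau}\ge\bar D(x,r)-\varepsilon,\qquad \frac{Y_2(\tau')-Y_2(\tau)}{\tau'-\tau}\ge E[D(1-x,1/r;b,a)]-\varepsilon .$$
By (3), the first quotient plus $r$ times the second is at most $E[\max\{a,rb\}]$. Together with (1), this shows that the first quotient is also at most $\bar D(x,r)+r\varepsilon$.

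Hence $Y_1$ extends to a Lipschitz function on $(0,1]$. Summing over fine partitions shows that
$$Y_1'(\tau)=\bar D\big(x,\rho(Y_1(\tau)/\tau)\big).$$
Put $y(\sigma)=e^{-\sigma}Y_1(e^\sigma)$ for $\sigma\le0$. Then $y'=\bar D(x,r)-\alpha(r)$ with $r=\rho(y)$. The right side equals
$$(\alpha+r\beta)\,(x-X_F)\quad\text{(English)},\qquad \big(\bar a-\alpha+r(\bar b-\beta)\big)(x-X_S)\quad\text{(Dutch)}.$$
In both formats we therefore have
$$y'=g(y)\,\big(x-\chi(y)\big),\qquad \sigma\le 0,\tag{5}$$
where $g$ is continuous and positive, and $\chi$ is $X_F\circ\rho$ or $X_S\circ\rho$. The function $\chi$ is continuous, with limits $0$ and $1$ at the two ends of $(0,\bar a)$. By (4), $y$ stays in a compact subset of $(0,\bar a)$ for all $\sigma\le0$.

We write $y_x^\pm$ for the solutions obtained from $Y^\pm$. Along our subsequence, all limit points of $V_1^T(x)/T$ lie in $[y_x^-(0),y_x^+(0)]$.

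**Claim 5.7.** *Both $y_x^+(0)$ and $y_x^-(0)$ lie between the smallest and the largest solution of $\chi(y)=x$.*

*Proof.* Suppose $y(0)$ is below the smallest solution. Then $\chi<x$ on $(0,y(0)]$. By (5) and compactness, $y$ decreases at a rate bounded away from zero as $\sigma$ runs backward to $-\infty$. This is impossible. The other side is symmetric. ∎

**Claim 5.8.** *For every $x$, we have $\chi(y_x^-(0))\le x\le\chi(y_x^+(0))$.*

*Proof.* We prove the second inequality, and the first is symmetric. Suppose $\chi(y_x^+(0))<x$. Let $\ell$ be the infimum of all $v>0$ such that $\chi\le x$ on $[v,y_x^+(0)]$.

If $\ell>0$, there are levels arbitrarily close below $\ell$ at which $\chi>x$. A solution of (5) cannot cross such a level upward. Hence $y_x^+(\sigma)\ge\ell$ for all $\sigma\le0$. This also holds if $\ell=0$. By monotonicity in the share, $y_{x'}^+(\sigma)\ge\ell$ for all $x'>x$ and $\sigma\le0$.

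The function $x'\mapsto y_{x'}^+(0)$ is right-continuous. So for $x'$ slightly above $x$, we have $\chi\le x<x'$ on $(\ell,y_{x'}^+(0)]$, and by continuity also at $\ell$ if $\ell>0$. As $\sigma$ runs backward, $y_{x'}^+$ then decreases at a rate bounded away from zero while staying at or above $\ell$. This is impossible. ∎

*Proof of Theorems 5.1 and 5.2.* Claim 5.7 holds along every subsequence of the kind chosen above. This gives the bound on limit points. It also gives convergence of $V_1^T(x)/T$ whenever $\chi(y)=x$ has a unique solution, and Lemma 5.4 then gives convergence of $V_2^T(x)/T$. The FPPE is always unique, so Theorem 5.1 follows.

For the integral in Theorem 5.2, monotonicity gives $y_x^-(0)=y_x^+(0)$ for all but countably many $x$. For these $x$, Claim 5.8 shows that $V^T(x)/T$ converges along the subsequence to a point of $S(x)$. By bounded convergence, the integral tends to zero along the subsequence. Every subsequence contains such a further subsequence, so the integral tends to zero. ∎

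**Remark 5.9.** The proof also restricts which SPPE can occur when there are several. Every subsequential limit is monotone in the share. So a branch of SPPE along which a bidder's value falls as her share rises is selected for at most countably many shares. Alimohammadi et al. (2023) use such branches to show that misreporting a budget can pay in the static model.

## Appendix A: The Shape of the Pareto Set (Omitted Proof)

*Proof of Lemma 5.4.* Let $\Phi(v)$ be the largest value of bidder 2 in a *fractional* allocation of the last $n$ queries that gives bidder 1 the value $v$. It is attained by giving queries to bidder 1 in decreasing order of $a_i/b_i$, splitting at most one. Thus $\Phi$ is concave and decreasing, with slope $-b_i/a_i$ where query $i$ is split.

By stationarity and monotonicity,
$$\frac1n\sum_{i\le n}a_i\mathbf 1(a_i>rb_i)\to\alpha(r),\qquad \frac1n\sum_{i\le n}b_i\mathbf 1(a_i\le rb_i)\to\beta(r),$$
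uniformly in $r$ and in $n\in[\tau T,T]$. Put $r=\rho(w/n)$. It follows that $\Phi(w)/n=\beta(r)+o(1)$. It also follows that the split query has ratio $r+o(1)$ throughout $[w-C-2,w+C+2]$. Both estimates are uniform over $w/n\in K$.

Fix a small $\eta>0$. The constants in $O(\cdot)$ below depend only on $K$ and $\mu$. Call a query *small* if $a_i<\eta$ and $a_i/b_i\in(r-2\eta,r-\eta)$. Since $\mu$ has full support and $r$ ranges over a compact set, the total $a$-value of the small queries tends to infinity uniformly. For large $T$, they all come after the split query in the order above.

Let $|v-w|\le C+1$. Give bidder 1 the queries that precede the one split at $v$, which leaves him short of $v$ by at most $1$. Then add small queries until his value lies in $(v-\eta,v]$. Their ratios differ from that of the split query by $O(\eta)$. So we obtain an integral allocation $(w',u')$ with
$$v-\eta<w'\le v,\qquad u'\ge\Phi(v)-O(\eta).\tag{6}$$

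Some Pareto optimal $(w_k,u_k)$ weakly dominates $(w',u')$. It satisfies $w_k>v-\eta$ and $\Phi(w_k)\ge u_k\ge\Phi(v)-O(\eta)$. Hence $|w_k-v|=O(\eta)$. For small $\eta$, this is the first condition of straightness.

Next take any Pareto optimal $(w_k,u_k)$ with $|w_k-w|\le C$, and apply (6) with $v=w_k+\eta$. Then $w'>w_k$, so $u_k>u'$. Therefore
$$\Phi(w_k)-O(\eta)\le u_k\le\Phi(w_k).$$
The slope of $\Phi$ on this range is $-1/r+o(1)$, so the second condition of straightness holds for small $\eta$ and large $T$. Taking $w=w_k$ in the same bound gives the last statement of the lemma. ∎
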